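\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,url,enumerate}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\wsup}{\mathsf{sup}}
\newcommand{\wrec}{\mathsf{wrec}}
\newcommand{\wcomp}{\mathsf{wcomp}}
\newcommand{\Palg}{P\text{-}\mathsf{Alg}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\iscontr}{\mathsf{iscontr}}
\newcommand{\Hint}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Induction and Homotopy-Initiality without Path Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A theorem of Awodey, Gambino and Sojakova identifies W-types that have a propositional computation rule with homotopy-initial algebras for polynomial functors.

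We give a short proof of this theorem in the original type theory, which has no universes and no definitional $\eta$-rules. Both implications come from one decomposition of the sections of a dependent sum of fibered algebras. Identity types of homomorphisms are not computed, homomorphisms are not composed, and no coherence equation has to be verified.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
An inductive type can be specified by an induction principle or by a universal property. For Martin-L\"of's W-types~\cite{ML84} in extensional type theory the two specifications agree: a W-type is an initial algebra for a polynomial functor~\cite{Dybjer,MP}. Awodey, Gambino and Sojakova~\cite{AGS12} found the intensional form of this fact. If the computation rule is stated propositionally, then the rules for a W-type hold exactly when the type of homomorphisms from it to any algebra is contractible. Such an algebra is called \emph{homotopy-initial}. Detailed proofs appear in~\cite{AGS17}, and there is an account in~\cite[Sections~5.4 and~5.5]{HoTT}.

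What makes the intensional statement harder is that a homomorphism consists of a function together with an identity proof. To show that two homomorphisms are equal, the proofs known to us first describe such an equality as a homotopy satisfying a coherence equation, and then show that the homotopy obtained by induction satisfies that equation. In the other direction, the proof in~\cite{AGS12} defines the eliminator by a transport and recovers its computation rule by a further calculation with identity proofs.

In the present work we remove both steps. Our one lemma says that a section of a dependent sum of fibered algebras is a section of the first component, followed by a section of the second. When the first component is the algebra itself, the lemma turns homotopy-initiality into induction, with the computation rule included. When the sum is a family of singletons, it exhibits the type of homomorphisms as a retract of a contractible type. The second use works for \emph{any} algebra structure on the singletons, which is why no coherence is left to check.

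The ingredients have precedents. Fibered algebras, their sections and the total algebra come from~\cite{AGS12,AGS17}. For algebras on sets, our lemma is the universal property of the $\Sigma$-types of displayed algebras~\cite{KKA,Kovacs}. Passing to a retract of a product of singletons is Voevodsky's device for strengthening function extensionality~\cite{Voevodsky,Lumsdaine}. What we add is that the lemma needs no truncation hypothesis and that, combined with this device, it gives the whole theorem.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the type theory and lists the general facts that we use, none of which concerns algebras or inductive types. Section~\ref{sec:W} reviews the two notions to be compared. Section~\ref{sec:main} opens with an informal example, gives the proof, and then compares it with earlier ones. Section~\ref{sec:future} mentions possible extensions.

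\section{Preliminaries}\label{sec:prelim}

\subsection{The system $\Hint$}

\noindent We work in the system $\Hint$ of~\cite{AGS12}. It has the usual structural rules, $\Sigma$-types, $\Pi$-types and intensional identity types, and two axioms:
\begin{itemize}
\item the propositional $\eta$-rule, which gives an element of $\Id(f,\hat f)$ for every dependent function $f$, where $\hat f \defeq \lambda x.\,f\,x$;
\item function extensionality (FE), which gives an element of $\Id(f,g)$ whenever $f,g : X\to Y$ are pointwise propositionally equal.
\end{itemize}
The symbol $=$ always denotes definitional equality. We write $(a,b)$ for pairs, $\pi_1,\pi_2$ for the projections, $1_X$ for $\lambda x.\,x$, and $f\circ u$ for $\lambda y.\,f(u\,y)$, also when $f$ is dependent. The $\beta$-rule gives
\begin{equation}\label{eq:beta}
1_X\circ u=\hat u\,,\qquad f\circ\hat u=f\circ u\,,\qquad \hat{\hat u}=\hat u\,.
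\end{equation}
For a family $Y$ and $p:\Id(a,b)$, the transport functions are $p_!:Y(a)\to Y(b)$ and $p^*:Y(b)\to Y(a)$. Both reduce to the identity when $p$ is $\refl$.

As $\Hint$ has no universes, a condition on all types or all families is a scheme. Like a deduction rule, it applies in every extension of the current context, with witnesses that are stable under substitution. All our constructions are uniform in their parameters, and so preserve this stability.

\subsection{Contractibility and equivalences}

\noindent A type $X$ is \emph{contractible} if
\[
\iscontr(X)\defeq(\Sigma x:X)(\Pi y:X)\,\Id(x,y)
\]
is inhabited. A function is an \emph{equivalence} if its homotopy fibers are contractible, or equivalently if it has a two-sided inverse up to homotopy. We write $X\simeq Y$ when there is one. The following facts are standard; see~\cite{Voevodsky} and~\cite[Chapters~2--4]{HoTT}.

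\begin{enumerate}[(F1)]
\item Iterated $\Sigma$-types may be reassociated, and independent variables exchanged, up to equivalence. An equivalence $j:X'\to X$ and equivalences $Y'(x)\simeq Y(j\,x)$ induce $(\Sigma x:X')Y'(x)\simeq(\Sigma x:X)Y(x)$.
\item $\Id\big((a,b),(a',b')\big)\simeq(\Sigma p:\Id(a,a'))\,\Id(b,p^*b')$.
\item Each \emph{singleton} $(\Sigma z:X)\,\Id(a,z)$ is contractible. Contractible types are closed under retracts, identity types and $\Sigma$-types.
\item $\Id(f,g)\simeq(\Pi x:X)\,\Id(f\,x,g\,x)$ for dependent functions $f,g$. Dependent products preserve contractibility and equivalences, and currying is an equivalence.
\item The map $(f,g)\mapsto\lambda x.\,(f\,x,g\,x)$ is an equivalence
\[
\big(\Sigma f:(\Pi x:X)Y(x)\big)(\Pi x:X)Z(x,f\,x)\;\simeq\;(\Pi x:X)(\Sigma y:Y(x))Z(x,y)\,.
\]
\end{enumerate}

\begin{remark}
The book~\cite{HoTT} assumes a definitional $\eta$-rule. This matters only for (F4) and (F5), so we recall, following Voevodsky, why they hold in $\Hint$.

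The map in (F5) has the retraction $F\mapsto(\pi_1\circ F,\pi_2\circ F)$. Indeed, the composite sends $(f,g)$ to $(\hat f,\hat g)$; by transport along $\eta$ we may replace first $f$ by $\hat f$ and then $g$ by $\hat g$, after which $\refl$ proves the required equation.

If every $Y(x)$ is contractible, then $\pi_1:(\Sigma x:X)Y(x)\to X$ is an equivalence, and by FE so is $k\mapsto\pi_1\circ k$ on functions with domain $X$. The fiber of the latter over $1_X$ has $(\Pi x:X)Y(x)$ as a retract, via $g\mapsto(\lambda x.(x,g\,x),\refl)$ and $(k,p)\mapsto\lambda x.\,p_!(\pi_2(k\,x))$. Thus products preserve contractibility.

It follows that $(\Sigma g)(\Pi x)\,\Id(f\,x,g\,x)$, a retract of a product of singletons, is contractible. This gives the first claim of (F4), since a fiberwise map is a fiberwise equivalence if it is an equivalence on total spaces~\cite[Theorem~4.7.7]{HoTT}. The remaining inverse laws in (F4) and (F5) can now be checked pointwise.
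\end{remark}

\section{W-types and algebras}\label{sec:W}

\noindent The notions in this section are those of~\cite{AGS12,AGS17}. Fix a family $x:A\vdash B(x):\type$. Its \emph{polynomial functor} is given by
\[
PX\defeq(\Sigma x:A)(B(x)\to X)\,,\qquad Pf\,(x,u)\defeq(x,f\circ u)\,.
\]
A \emph{$P$-algebra} is a type $W$ with a function $s:PW\to W$. We write $\wsup(x,u)$ for $s(x,u)$. From now on $x$ ranges over $A$, $u$ over $B(x)\to W$, and $y$ over $B(x)$.

\begin{definition}
A $P$-algebra $(W,s)$ is \emph{homotopy-initial} if, for every $P$-algebra $(D,d)$, the type of weak homomorphisms
\[
\Palg\big[(W,s),(D,d)\big]\defeq(\Sigma f:W\to D)\,\Id(f\circ s,\,d\circ Pf)
\]
is contractible.
\end{definition}

The \emph{rules for homotopical W-types} are the following.
\begin{itemize}
\item Formation. There is a type $W\defeq(\W x:A)B(x)$.
\item Introduction. For all $x$ and $u$ there is an element $\wsup(x,u):W$.
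\item Elimination. From the premisses
\begin{equation}\label{eq:prem}
\begin{gathered}
w:W\vdash C(w):\type\,,\\
x,\ u,\ v:(\Pi y)C(u\,y)\vdash c(x,u,v):C(\wsup(x,u))
\end{gathered}
\end{equation}
infer $w:W\vdash\wrec(w,c):C(w)$.
\item Propositional computation. From the same premisses infer
\[
x,\ u\vdash\wcomp(x,u,c):\Id\big(\wrec(\wsup(x,u),c),\;c(x,u,\lambda y.\,\wrec(u\,y,c))\big)\,.
\]
\end{itemize}

\begin{definition}
A \emph{fibered algebra} over a $P$-algebra $(W,s)$ is a family $C$ with an operation $c$ as in~\eqref{eq:prem}. Its type of \emph{sections} is
\[
\Sec(C,c)\defeq\big(\Sigma f:(\Pi w:W)C(w)\big)(\Pi x,u)\,\Id\big(f(\wsup(x,u)),\,c(x,u,f\circ u)\big)\,.
\]
We call $(W,s)$ \emph{inductive} if every fibered algebra over it has a section.
\end{definition}

We usually omit the operation and write $\Sec(C)$. The first two rules provide a $P$-algebra, with $s$ defined by $\Sigma$-elimination, and conversely. The last two say that this algebra is inductive. Indeed, abstracting $\wrec$ and $\wcomp$ gives a section, while a section $\sigma$ gives $\wrec(w,c)\defeq\pi_1(\sigma)\,w$ and $\wcomp(x,u,c)\defeq\pi_2(\sigma)\,x\,u$.

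Every $P$-algebra $(D,d)$ determines a \emph{constant} fibered algebra $\underline D$ over $(W,s)$, with family $w\mapsto D$ and operation $(x,u,v)\mapsto d(x,v)$. By (F4), the type $\Id(f\circ s,d\circ Pf)$ is equivalent to $(\Pi x,u)\,\Id(f(\wsup(x,u)),d(x,f\circ u))$. Hence
\begin{equation}\label{eq:const}
\Palg\big[(W,s),(D,d)\big]\simeq\Sec(\underline D)\,.
\end{equation}

\section{Induction and homotopy-initiality}\label{sec:main}

\subsection{Preliminary example}

\noindent The idea can be seen informally on the natural numbers. Consider a triangular system of recursion equations, with given initial values:
\[
f(n+1)=c\big(f(n)\big)\,,\qquad g(n+1)=e\big(f(n),g(n)\big)\,.
\]
We may solve for the pair $(f,g)$ at once, or solve for $f$ and then for $g$.

Suppose that the first equation is the one defining the identity function. Then the second is a definition by induction, while the system as a whole is a simple recursion. So induction reduces to recursion with uniqueness.

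Suppose instead that the first equation is arbitrary, with a solution $f_0$, and let $g(n)$ be a proof that $f_0(n)$ equals $f(n)$. Then $(f(n),g(n))$ ranges over a singleton, so the system has exactly one solution. By induction, every solution of the first equation extends to a solution of the system. So the first equation has exactly one solution too.

\subsection{The main theorem}

\noindent Let $(C,c)$ be a fibered algebra over $(W,s)$. A \emph{fibered algebra over $(C,c)$} is a family $w:W,\,z:C(w)\vdash E(w,z):\type$ with an operation
\[
e(x,u,v,t):E\big(\wsup(x,u),c(x,u,v)\big)\,,
\]
where $v:(\Pi y)C(u\,y)$ and $t:(\Pi y)E(u\,y,v\,y)$. From it we obtain fibered algebras over $(W,s)$ in two ways.
\begin{itemize}
\item The \emph{sum} $\Sigma E$ has family $w\mapsto(\Sigma z:C(w))E(w,z)$ and operation
\[
(x,u,k)\mapsto\big(c(x,u,\pi_1\circ k),\;e(x,u,\pi_1\circ k,\pi_2\circ k)\big)\,.
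\]
\item The \emph{restriction} $E_\sigma$ along a section $\sigma=(f,\alpha)$ of $C$ has family $w\mapsto E(w,f\,w)$ and operation
\[
(x,u,t)\mapsto\alpha(x,u)^*\,e(x,u,f\circ u,t)\,,
\]
with transport in the family $E(\wsup(x,u),-)$. For a variable $\sigma$, read $f$ and $\alpha$ as its projections.
\end{itemize}

\begin{lemma}\label{lem:sum}
$\Sec(\Sigma E)\simeq\big(\Sigma\sigma:\Sec(C)\big)\,\Sec(E_\sigma)$.
\end{lemma}

\begin{proof}
Let $f$ range over $(\Pi w)C(w)$ and $g$ over $(\Pi w)E(w,f\,w)$. Abbreviate
\[
m\defeq\wsup(x,u)\,,\qquad c_f\defeq c(x,u,f\circ u)\,,\qquad e_{f,g}\defeq e(x,u,f\circ u,g\circ u)\,,
\]
and let $\alpha$ range over $(\Pi x,u)\,\Id(f\,m,c_f)$. If $F=\lambda w.\,(f\,w,g\,w)$, the $\beta$-rules give $\pi_1\circ(F\circ u)=f\circ u$ and $\pi_2\circ(F\circ u)=g\circ u$. Since $\Sigma$ and $\Pi$ preserve equivalences,
\begin{align*}
\Sec(\Sigma E)
&\simeq(\Sigma f)(\Sigma g)(\Pi x,u)\,\Id\big((f\,m,g\,m),(c_f,e_{f,g})\big)&&\text{by (F5)}\\
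&\simeq(\Sigma f)(\Sigma g)(\Pi x,u)\big(\Sigma p:\Id(f\,m,c_f)\big)\,\Id(g\,m,\,p^*e_{f,g})&&\text{by (F2)}\\
&\simeq(\Sigma f)(\Sigma g)(\Sigma\alpha)(\Pi x,u)\,\Id\big(g\,m,\,\alpha(x,u)^*e_{f,g}\big)&&\text{by (F5), twice}\\
&\simeq\big(\Sigma\sigma:\Sec(C)\big)\,\Sec(E_\sigma)&&\text{by (F1).}
\end{align*}
The last step exchanges $g$ with $\alpha$ and pairs $f$ with $\alpha$.
\end{proof}

\begin{theorem}\label{thm:main}
In $\Hint$, the following conditions on a $P$-algebra $(W,s)$ are equivalent.
\begin{enumerate}[\upshape(i)]
\item It is inductive.
\item Every fibered algebra over it has a contractible type of sections.
\item It is homotopy-initial.
\end{enumerate}
Consequently, over $\Hint$ the rules for homotopical W-types can be derived if and only if every polynomial functor has a homotopy-initial algebra.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(C,c)$ be a fibered algebra, take a section $(f_0,\alpha_0)$ of it, and put
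\[
E(w,z)\defeq\Id(f_0\,w,z)\,.
\]
Given $t:(\Pi y)\,\Id(f_0(u\,y),v\,y)$, we obtain $p:\Id(f_0\circ u,v)$ from (F4). Transporting $\alpha_0(x,u)$ along $p$ gives an element
\[
e(x,u,v,t):\Id\big(f_0(\wsup(x,u)),\,c(x,u,v)\big)\,,
\]
so $E$ is a fibered algebra over $(C,c)$. The fibers of $\Sigma E$ are singletons, and so $\Sec(\Sigma E)$ is contractible by (F3) and (F4). By Lemma~\ref{lem:sum},
\[
\big(\Sigma\sigma:\Sec(C)\big)\,\Sec(E_\sigma)
\]
is contractible. Applying (i) in the context $\sigma:\Sec(C)$ gives an element of $\Sec(E_\sigma)$. Thus $\Sec(C)$ is a retract of this contractible type, and is itself contractible.

\smallskip

(ii)$\Rightarrow$(iii). This follows from~\eqref{eq:const}.

\smallskip

(iii)$\Rightarrow$(i). We may assume that
\begin{equation}\label{eq:strict}
\wsup(x,\hat u)=\wsup(x,u)\,.
\end{equation}
Indeed, the structure map $s'(x,u)\defeq s(x,\hat u)$ has this property by~\eqref{eq:beta}, and it is propositionally equal to $s$ by $\Sigma$-elimination, $\eta$ and FE. For fixed $(D,d)$ and $C$, the instances $\iscontr(\Palg[(W,s),(D,d)])$ of (iii) and $(\Pi c)\,\Sec(C,c)$ of (i) are types depending on $s$, so they can be transported between $s$ and $s'$. By~\eqref{eq:beta} and~\eqref{eq:strict}, the constant fibered algebra $\underline W$ now has the section
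\[
\iota\defeq(1_W,\;\lambda x.\lambda u.\,\refl)\,.
\]

Let $(C,c)$ be a fibered algebra over $(W,s)$. Define a fibered algebra over $\underline W$ by
\[
E(w,z)\defeq C(z)\,,\qquad e(x,u,v,t)\defeq c(x,v,t)\,.
\]
The family of $\Sigma E$ does not depend on $w$, and its operation does not depend on $u$. Hence $\Sigma E$ is the constant fibered algebra of a $P$-algebra on $(\Sigma z:W)C(z)$, and it has a section by (iii) and~\eqref{eq:const}. Lemma~\ref{lem:sum} yields $\sigma:\Sec(\underline W)$ and an element of $\Sec(E_\sigma)$. Again by (iii) and~\eqref{eq:const}, the type $\Sec(\underline W)$ is contractible, so we can transport this element to $\Sec(E_\iota)$.

Now $E_\iota$ has family $C$ and operation $(x,u,t)\mapsto c(x,\hat u,t)$. We therefore have $f:(\Pi w)C(w)$ and, for all $x$ and $u$, an element of
\[
\Id\big(f(\wsup(x,u)),\,c(x,\hat u,f\circ u)\big)\,.
\]
By~\eqref{eq:beta} and~\eqref{eq:strict} this type is $Q(\hat u)$, where
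\[
Q(u)\defeq\Id\big(f(\wsup(x,u)),\,c(x,u,f\circ u)\big)\,.
\]
Transport along $\eta$ gives an element of $Q(u)$, and hence a section of $(C,c)$.

\smallskip

The final assertion follows because, as seen in Section~\ref{sec:W}, the rules for homotopical W-types amount to an inductive $P$-algebra for each $A$ and $B$.
\end{proof}

\begin{remark}
With a definitional $\eta$-rule for functions, as in~\cite{AGS17,HoTT}, equation~\eqref{eq:strict} is automatic and $E_\iota$ is $(C,c)$ itself. The first and last paragraphs of the proof of (iii)$\Rightarrow$(i) then shrink to the definition of $\iota$.
\end{remark}

\subsection{Comparison with earlier proofs}

\noindent To derive homotopy-initiality, the proofs in~\cite{AGS12,AGS17} and~\cite[Section~5.4]{HoTT} describe an identity between homomorphisms as an algebra $2$-cell. They build the homotopy in this $2$-cell by induction, and its coherence equation from the computation rule. Sojakova's extension to higher inductive types~\cite{Sojakova} follows this plan. A recent treatment of finite trees in realizability $\infty$-toposes~\cite{Maruyama} likewise identifies the sections of an identity family with paths between folds. The identity family is present in our argument too, as $E_\sigma$. But we never examine its operation or identify its sections with anything: we need only that it has a section. In particular, nothing about the identity proof supplied by function extensionality is used except its type.

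For the converse, the proof in~\cite{AGS12} makes the projection from the total algebra into a homomorphism, composes it with the recursor, and compares the composite with the identity. It transports the eliminator along the resulting identity of functions, and then needs naturality lemmas to establish the computation rule. We use the same total algebra. However, Lemma~\ref{lem:sum} places the eliminator and its computation rule together in a single family over $\Sec(\underline W)$, so that one transport moves both.

Short proofs are known for algebras on sets, by equalizers~\cite{ACDKN} or by extensional identity types of displayed algebras~\cite{KKA,Kovacs}. They rely on uniqueness of identity proofs, under which the coherence equations are automatic, and so they do not apply to $\Hint$. Finally, the method of replacing a computation of identity types by the contractibility of a total space is used systematically by Rijke~\cite{Rijke}. Escard\'o~\cite{Escardo} proves the universal property of the natural numbers by a retraction onto the type of homomorphisms from a singleton type, checking the retraction by a calculation with paths. Our retraction is a first projection, and its defining equation holds definitionally.

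\section{Future work}\label{sec:future}

\noindent We mention three directions, none of which is pursued here.
\begin{enumerate}
\item The proof has not been checked in a proof assistant. A formalization would need only (F1)--(F5) from a library.
\item Lemma~\ref{lem:sum} uses no property of $\wsup$ other than its type. We expect the argument to extend to indexed W-types by carrying the indices along.
\item For higher inductive types, one would need the analogue of Lemma~\ref{lem:sum} for path constructors, and an algebra structure on the family of singletons. It would be interesting to see how much of the path algebra in~\cite{Sojakova} can be avoided in this way.
\end{enumerate}

\end{document}
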